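\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\ccc}{\mathfrak{c}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\re}{\mathfrak{Re}}
\DeclareMathOperator{\im}{\mathfrak{Im}}

\newcommand{\mainTheoremText}{%
Let $\CCC$ be a primitive irrational class whose generating function has radius of
convergence $\rho\in(0,1)$. Assume that, for all $z$ close to $\rho$ with $|z|<\rho$,
\[
f_\CCC(z) = g(z)+\frac{h(z)}{(1-z/\rho)^\alpha},
\]
where $g$ and $h$ are analytic at $\rho$ and $\alpha\in\bbR\setminus\{0,-1,-2,\ldots\}$. Then
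\[
\lim_{x\to\infty}\,\frac{|\CCC_{\leqs x}|}{\rho^{-x}\,x^{\alpha-1}}
= \frac{h(\rho)}{\log(1/\rho)\,\Gamma(\alpha)} .
\]}

\title{\textbf{Irrational enumeration by dominated convergence:\\
a short proof of the theorem of Bevan and Cond\'e}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of the theorem of Bevan and Cond\'e on the asymptotic
enumeration of objects of irrational size. No Tauberian theorem is assumed. One application of
dominated convergence determines weighted averages of the counting function, and Chebyshev's
inequality removes the weight. The proof uses the singular form of the generating function only
near the dominant singularity, so the global analyticity conditions on the terms of that form can
be dropped.
\end{abstract}

\section{Introduction}

A basic principle of analytic combinatorics is that the dominant singularity of a generating
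function governs the growth of the class it enumerates. When sizes are integers, a unique dominant
singularity of type $(1-z/\rho)^{-\alpha}$ gives rise to about
$\rho^{-n}n^{\alpha-1}/\Gamma(\alpha)$ objects of size~$n$ (see~\cite[Chapter~VI]{FS}).
Bevan and Cond\'e~\cite{BC} carried this principle over to objects of real size, by appeal to a
Tauberian theorem of Wiener--Ikehara type. Here we prove their result directly, using nothing beyond
Fubini's theorem, dominated convergence and Fourier inversion.

\subsubsection*{Irrational classes and their generating functions}

We adopt the terminology of~\cite{BC}. In a \emph{class} $\CCC$, each object $\ccc$ has a real size
$|\ccc|\geqs0$, and the set $\CCC_{\leqs x}=\{\ccc\in\CCC:|\ccc|\leqs x\}$ is finite for every
$x\in\bbR$. The class is \emph{irrational} if its sizes are not all integer multiples of a single
number. Its \emph{generating function} and its \emph{Dirichlet generating function} are
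\[
f_\CCC(z)=\sum_{\ccc\in\CCC}z^{|\ccc|}
\qquad\text{and}\qquad
F_\CCC(s)=\sum_{\ccc\in\CCC}e^{-|\ccc|s} .
\]
Throughout, complex powers take their principal values. If $f_\CCC$ has radius of convergence
$\rho\in(0,1)$ and $\mu=\log(1/\rho)$, then $F_\CCC(s)$ converges absolutely for $\re s>\mu$, and
equals $f_\CCC(e^{-s})$ if also $|\im s|<\pi$.

\subsubsection*{Asymptotics of primitive classes}

Such an irrational class is \emph{primitive} if $\mu$ is the only singularity of $F_\CCC$ on the
line $\re s=\mu$, so that $F_\CCC$ continues analytically to a neighbourhood of every other point of
that line. For example, tilings of a strip by tiles of length $1$ and $\sqrt2$ have Dirichlet
generating function $1/(1-e^{-s}-e^{-\sqrt2s})$. They form a primitive class, since a pole at
$\mu+it$ requires both $t$ and $\sqrt2\,t$ to be multiples of~$2\pi$.

We prove the following form of the main theorem of~\cite{BC}.

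\begin{thm}\label{thmMain}
\mainTheoremText
\end{thm}

We state the conclusion as a limit so that it also makes sense when $h(\rho)=0$.
In~\cite[Theorem~1]{BC}, it is assumed in addition that $g$ and $h$ are analytic on the whole cut
disk $\overline{D}(0,\rho)\setminus\bbR^{\leqs0}$, and that the \emph{exponential transform} of $g$,
obtained by replacing each power $z^\lambda$ with $e^{-\lambda s}$, is analytic for $\re s\geqs\mu$.
Thus Theorem~\ref{thmMain} contains that result, and confirms its authors' expectation that the last
of these conditions is unnecessary.

\subsubsection*{The method}

After multiplying the counting function by a power of $x$, we may suppose that the singularity has
order $\beta>1$. We then work on the line $s=\mu+(1+iu)/x$, inside the half-plane of convergence.
On this line the singularity has the shape $(1+iu)^{-\beta}$, which is integrable. So dominated
convergence gives the average of the normalised counting function near $x$ against any weight whose
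Fourier transform is smooth and compactly supported.

Such a weight $p(y)$ cannot be confined to a short interval $[-\delta,\delta]$. However, if
$p\geqs0$, then $(1-y^2/\delta^2)\,p(y)$ is a weight of the same kind that is nowhere positive outside
the interval. The contribution of the interval is trapped between the two averages, and
monotonicity finishes the proof.

\subsubsection*{Context}

The proof in~\cite{BC} is a reduction to a theorem of Kato~\cite[Theorem~2.1]{Kato}, which extends
one of Kable~\cite{Kable}. Theorems of this type for singularities of real order go back to
Delange~\cite{Delange}. Taken as a whole, that proof subtracts each unbounded term of the singular
expansion, convolves with a kernel, passes to the line of convergence by a limit in an auxiliary
parameter, applies the Riemann--Lebesgue lemma, and evaluates the subtracted terms using a lemma of
Kable. Here these five steps are replaced by the identity~\eqref{eqKey} and its limit.

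It then remains to remove the kernel, for which Kato refers to Kable. The usual way of doing so is
to prove a preliminary upper bound and use it to control the tails of the kernel. Such a bound is
also the first step in Debruyne's recent quantitative theorem~\cite{Debruyne}. With the
inequality~\eqref{eqSandwich}, neither the preliminary bound nor the tail estimate is needed.
For short proofs of the classical Wiener--Ikehara theorem, in which the singularity is a simple
pole, see Korevaar~\cite{Korevaar} and Murty, Sahoo and Vatwani~\cite{MSV}.

Each of our ingredients has a history. Raising the order of the singularity by differentiation is
taken from~\cite{BC}. Kernels with compactly supported Fourier transform are standard in this
subject; see Bochner~\cite{Bochner}. Working at distance $1/x$ from the singularity is familiar from
Flajolet and Odlyzko~\cite{FO}, and rescaling followed by dominated convergence is the usual route to
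local limit theorems. The closest precedent for this step is Tenenbaum's effective
Ikehara theorem~\cite[Chapter~II.7]{Tenenbaum} (see also~\cite{RR}), which also stays inside the
half-plane, but subtracts a model term and relies on an inequality of Ganelius. One-sided
approximations are used to prove the Wiener--Ikehara theorem by Graham and Vaaler~\cite{GV} and by
Montgomery and Vaughan~\cite[Section~8.3]{MV}, who construct them for a truncated exponential.
Changing the sign of a kernel by means of a quadratic factor goes back at least to
Ingham~\cite{Ingham}. Our contribution is the short argument that results from combining these ideas.
We do not claim that the Tauberian statement proved along the way
(Proposition~\ref{propGrowth}) is new.

\subsubsection*{Outline}

Section~\ref{sectApplications} gives two brief examples showing what is gained by weakening the
hypotheses. Section~\ref{sectTheory} contains the entire proof of Theorem~\ref{thmMain}, and makes no
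use of Section~\ref{sectApplications}.

\section{Applications}\label{sectApplications}

Both examples rest on the fact that, at a branch point, there is no freedom in the choice of~$g$.

\begin{obs}\label{obsUnique}
If $\alpha$ is not an integer, then a function has at most one representation near $\rho$ of the form
$g(z)+h(z)(1-z/\rho)^{-\alpha}$ with $g$ and $h$ analytic at~$\rho$.
\end{obs}

Indeed, two distinct representations would give $g-g_1=(h_1-h)(1-z/\rho)^{-\alpha}$, in which the
order at $\rho$ is an integer on the left but not on the right.

\subsection{Forests of binary trees}

Consider plane trees having a root of degree one and size $1$ or $2$, one or more leaves of size $1$
or $\sqrt2$, and internal vertices of degree three and size~$1$. Let $\FFF$ be the class of sequences
of such trees, called $\FFF^{(\sqrt2,2)}$ in~\cite{BC}. Put $w(z)=4z^2+4z^{1+\sqrt2}$, and let
$\rho=e^{-\mu}<\frac12$ be the positive solution of $w(z)=1$. Then $f_\FFF=1/(1-t)$, where
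\[
t(z)=\tfrac12(1+z)\big(1-\sqrt{1-w(z)}\,\big)
\]
enumerates the trees. For $\re s\geqs\mu$, the exponential transform of $w$ has modulus at most $1$,
and equals $1$ only at $s=\mu$. The transform of $t$ has modulus at most $(1+\rho)/2<1$ there. So
$F_\FFF$ has no singularity other than $\mu$ in this half-plane. Rationalising the denominator gives
\[
f_\FFF(z)=\frac{2(1-z)}{E(z)}-\frac{2(1+z)}{E(z)}\sqrt{1-w(z)},
\qquad E(z)=(1+z)^2w(z)-4z .
\]
Since $E(\rho)=(1-\rho)^2>0$, Theorem~\ref{thmMain} applies with $\alpha=-\frac12$, and
\[
|\FFF_{\leqs x}|\;\sim\;
\frac{(1+\rho)\sqrt{\rho\,w'(\rho)}}{\sqrt\pi\,(1-\rho)^2\log(1/\rho)}\;\rho^{-x}\,x^{-3/2},
\]
which has the form stated in~\cite{BC}. However, $E(z)\sim-4z$ as $z\to0^+$, so $E$ has a zero in
$(0,\rho)$, at which $g(z)=2(1-z)/E(z)$ has a pole. By Observation~\ref{obsUnique}, no choice of $g$
is analytic on the cut disk, so this example needs the weaker hypotheses.

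\subsection{A conjecture on exponential transforms}

As a way of removing their condition on the exponential transform, Bevan and Cond\'e conjecture at
the end of~\cite{BC} that, for any series with nonnegative coefficients (primitive or not), functions
$g$ and $h$ that are analytic on the cut disk can be chosen afresh so that the condition holds.
This is not always possible. We have
\[
\sum_{k\geqs0}\binom{4k}{2k}z^k
=\tfrac12\big(1+4\sqrt z\big)^{-1/2}+\frac{\frac12\big(1+4\sqrt z\big)^{1/2}}{(1-16z)^{1/2}},
\]
where both $(1+4\sqrt z)^{\pm1/2}$ are analytic on the cut plane. By Observation~\ref{obsUnique}, the
first term on the right is the only candidate for $g$. Its exponential transform
$\frac12(1+4e^{-s/2})^{-1/2}$ is singular at $\log16+2\pi i$, a point on the line of convergence.

\section{Fourier transforms and Laplace transforms}\label{sectTheory}

\subsection{Band-limited functions}

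Integrals without limits are over $\bbR$, and we write $\widehat v(u)=\int v(y)e^{-iuy}\,dy$. The
Fourier inversion theorem~\cite[Theorem~9.11]{Rudin} states that
$\int\widehat v(u)e^{iuy}\,du=2\pi v(y)$ whenever $v$ is continuous and both $v$ and $\widehat v$ are
integrable. For $\beta>1$, let $v(y)=y^{\beta-1}e^{-y}$ if $y>0$, and $v(y)=0$ otherwise. By Euler's
integral, $\widehat v(u)=\Gamma(\beta)(1+iu)^{-\beta}$. Inversion at $y=1$ then gives Laplace's formula
\begin{equation}\label{eqLaplace}
\int\frac{e^{1+iu}}{(1+iu)^\beta}\,du=\frac{2\pi}{\Gamma(\beta)} .
\end{equation}

We call $k$ \emph{band-limited} if $k=\widehat\kappa$ for some smooth function $\kappa$ of compact
support. Then $k$ is bounded, and $y^2k(y)=-\widehat{\kappa''}(y)$ is again band-limited. Hence $k$ is
integrable, and $\int k=2\pi\kappa(0)$ by inversion.

The next observation is Chebyshev's inequality in pointwise form.

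\begin{obs}\label{obsChebyshev}
For each $\delta\in(0,1)$, there are real band-limited functions $p\geqs0$ and $q$ such that
$\int p=1$, $\int q=1-\delta$ and
\begin{equation}\label{eqSandwich}
q\;\leqs\;p\,\mathbf 1_{[-\delta,\delta]}\;\leqs\;p .
\end{equation}
\end{obs}
\begin{proof}
Take any nonzero, real, even, smooth $\psi$ of compact support. Then $\widehat\psi$ is real, so
$\widehat\psi^{\,2}=\widehat{\psi*\psi}$ is nonnegative and band-limited. Let
$p(y)=a\,\widehat\psi(by)^2$, with $a,b>0$ chosen so that $\int p=1$ and $\int y^2p(y)\,dy=\delta^3$.
Now set $q(y)=(1-y^2/\delta^2)\,p(y)$.
\end{proof}

\subsection{Laplace transforms}

We can now read off the growth of a monotone function from its Laplace transform.

\begin{prop}\label{propGrowth}
Let $\mu>0$ and $\beta>1$, and let $B:\bbR\to[0,\infty)$ be non-decreasing. Assume that
\[
J(s)=\int B(y)\,e^{-(\mu+s)y}\,dy
\]
converges absolutely for $\re s>0$, and that $R(s)=s^\beta J(s)$ extends continuously to
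$\re s\geqs0$. If $N(x)=e^{\mu x}x^{\beta-1}$ and $L=R(0)/\Gamma(\beta)$, then $B(x)/N(x)\to L$ as
$x\to\infty$.
\end{prop}
\begin{proof}
For $x\geqs1$, consider the nonnegative integrable function
\[
\vphi_x(y)=\frac{B(x+y)}{N(x)}\,e^{-(\mu+1/x)y},
\qquad\text{for which}\qquad
\widehat{\vphi_x}(t)=x^{1-\beta}\,e^{1+ixt}\,J\big(\tfrac1x+it\big).
\]
If $k=\widehat\kappa$ is band-limited, then Fubini's theorem and the substitution $t=u/x$ give
\begin{equation}\label{eqKey}
\int\vphi_x\,k
=\int\kappa(t)\,\widehat{\vphi_x}(t)\,dt
=\int\kappa\Big(\frac ux\Big)\,R\Big(\frac{1+iu}x\Big)\,\frac{e^{1+iu}}{(1+iu)^\beta}\,du .
\end{equation}
In the last integrand, the product of the first two factors tends to $\kappa(0)R(0)$ as $x\to\infty$.
It is bounded uniformly in $u$ and $x$, because $R$ is bounded on the compact set
$[0,1]+i\operatorname{supp}\kappa$. The third factor is integrable, because $\beta>1$. So, by dominated
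convergence and~\eqref{eqLaplace},
\begin{equation}\label{eqAverage}
\lim_{x\to\infty}\int\vphi_x\,k=2\pi\kappa(0)\,L=L\int k .
\end{equation}

Now fix $\delta\in(0,1)$, take $p$ and $q$ from Observation~\ref{obsChebyshev}, and let
$m_x=\int_{-\delta}^{\delta}\vphi_x\,p$. Multiplying~\eqref{eqSandwich} by $\vphi_x$, integrating and
using~\eqref{eqAverage}, we have
\[
(1-\delta)L-o(1)\;\leqs\;m_x\;\leqs\;L+o(1).
\]
Also, $1-\delta\leqs\int_{-\delta}^\delta p\leqs1$ by~\eqref{eqSandwich}. So, since $B$ is
non-decreasing,
\[
(1-\delta)\,e^{-(\mu+1)\delta}\,\frac{B(x-\delta)}{N(x)}
\;\leqs\;m_x\;\leqs\;
e^{(\mu+1)\delta}\,\frac{B(x+\delta)}{N(x)} .
\]
As $N(x\pm\delta)\sim e^{\pm\mu\delta}N(x)$, these two pairs of bounds yield
\[
(1-\delta)\,e^{-(2\mu+1)\delta}L
\;\leqs\;\liminf_{x\to\infty}\frac{B(x)}{N(x)}
\;\leqs\;\limsup_{x\to\infty}\frac{B(x)}{N(x)}
\;\leqs\;\frac{e^{(2\mu+1)\delta}}{1-\delta}\,L .
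\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Proving Theorem~\ref{thmMain}}

All that is left is to check the hypotheses of Proposition~\ref{propGrowth}. We first recall the
statement.

\medskip\noindent
\textbf{Theorem~\ref{thmMain}.} {\itshape\mainTheoremText}

\begin{proof}
Let $\mu=\log(1/\rho)$, and choose an integer $n\geqs0$ such that $\beta=\alpha+n>1$. The function
$B(y)=y^n|\CCC_{\leqs y}|$ vanishes for $y<0$ and is non-decreasing. For $\re s>0$,
\begin{equation}\label{eqTransform}
\int|\CCC_{\leqs y}|\,e^{-(\mu+s)y}\,dy
=\sum_{\ccc\in\CCC}\int_{|\ccc|}^\infty e^{-(\mu+s)y}\,dy
=\frac{F_\CCC(\mu+s)}{\mu+s}.
\end{equation}
Convergence is absolute throughout this open half-plane, so the same is true of the transform $J$
of~$B$, and differentiation under the integral sign gives
\[
J(s)=\Big(\!-\frac d{ds}\Big)^{\!n}\,\frac{F_\CCC(\mu+s)}{\mu+s}.
\]
Since $\CCC$ is primitive, $R(s)=s^\beta J(s)$ therefore extends continuously to each nonzero point of
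the imaginary axis.

For small $s$ with $\re s>0$, we have $F_\CCC(\mu+s)=f_\CCC(\rho e^{-s})$. So~\eqref{eqTransform}
equals $G_0(s)+H_0(s)s^{-\alpha}$, where
\[
G_0(s)=\frac{g(\rho e^{-s})}{\mu+s}
\qquad\text{and}\qquad
H_0(s)=\frac{h(\rho e^{-s})}{\mu+s}\Big(\frac s{1-e^{-s}}\Big)^{\!\alpha}
\]
are analytic at $0$, and $H_0(0)=h(\rho)/\mu$. The operator $-d/ds$ sends $G+Hs^{-a}$ to
$-G'+(aH-sH')s^{-a-1}$. Hence $J(s)=G_n(s)+H_n(s)s^{-\beta}$, with $G_n$ and $H_n$ analytic at $0$, and
\[
\lim_{s\to0}R(s)=H_n(0)=\alpha(\alpha+1)\cdots(\alpha+n-1)\,\frac{h(\rho)}\mu
=\frac{\Gamma(\beta)\,h(\rho)}{\mu\,\Gamma(\alpha)} .
\]
Thus Proposition~\ref{propGrowth} applies, and
\[
\frac{|\CCC_{\leqs x}|}{\rho^{-x}\,x^{\alpha-1}}
=\frac{B(x)}{N(x)}\;\longrightarrow\;\frac{h(\rho)}{\mu\,\Gamma(\alpha)} .
\qedhere
\]
\end{proof}

\end{document}
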